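\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\UU}{\mathbb U}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\DCF}{\operatorname{DCF}_0}

\begin{document}

\title{Residues, symmetries and the strong minimality of the $j$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Freitag and Scanlon that the
differential equation of the $j$-function defines, in a differentially closed
field of characteristic zero, a strongly minimal set which has trivial forking
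geometry but is not $\aleph_0$-categorical. Strong minimality comes down to the
residue theorem on the projective line and the inequality
$\frac23+\frac12>1$. Triviality comes from two symmetries of the equation,
translation and rescaling of the independent variable. The proof uses no
o-minimality, differential Galois theory or trichotomy theorem, and it assumes
no functional transcendence theorem about $j$.
\end{abstract}

\maketitle

\section{Introduction}

The trichotomy theorem of Hrushovski and Sokolovi\'c~\cite{HrSo} accounts for
the strongly minimal sets in differentially closed fields whose forking
geometry is nontrivial. It says little about the trivial ones, and for many
years it was not known whether these must be $\aleph_0$-categorical, a problem
going back to Lascar~\cite{Lascar}. Freitag and Scanlon~\cite{FS} found a
counterexample in the third order equation satisfied by the modular function
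$j$. They proved that its solution set is strongly minimal, has trivial forking
geometry, and is not $\aleph_0$-categorical over any set of parameters. We give
an elementary proof of all three assertions (Theorem~\ref{main}).

The original proof rests on Pila's modular Ax-Lindemann-Weierstrass theorem
with derivatives~\cite{Pila}, and hence on o-minimal point counting.
Aslanyan~\cite{Aslanyan} gave another deduction, from the Ax-Schanuel theorem
for $j$. Casale, Freitag and Nagloo~\cite{CFN} replaced o-minimality by
differential Galois theory and obtained triviality from the trichotomy theorem.
With Bl\'azquez-Sanz~\cite{BCFN} they later derived strong minimality and
triviality from an Ax-Schanuel theorem for principal connections.

The shortest earlier proof of which we are aware is that of Casale, DeVilbiss,
Freitag and Nagloo~\cite{CDFN}. By a Puiseux expansion, they show that a
subvariety of order two would yield an algebraic solution of a Riccati
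equation. Their argument then calls on outside results at three points. The
Riccati equation is handled by Kimura's classification~\cite{Kimura}.
Subvarieties of order one are excluded indirectly, by theorems of
Nishioka~\cite{NiMahler,NiII} together with the structure theorem of Moosa and
Pillay~\cite{MP} for types without proper fibrations. Triviality is quoted
from~\cite[Proposition 5.8]{CFN}, and so depends on the trichotomy theorem.

We keep their Puiseux expansion and dispense with all of these results. One
count of residues takes the place of the first two steps. If $y$ were a
solution of order one, then the logarithmic derivative of $y'$ with respect to
$y$ would be an algebraic function of $y$ whose residues could not sum to zero.
An algebraic solution of the Riccati equation is impossible for the same
reason. For triviality, suppose that a solution $z$ depends on two independent
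solutions $y_1$ and $y_2$ but on neither alone. The infinitesimal translation
and rescaling of $y_1$ commute with the infinitesimal translation of $y_2$.
This forces all three to act proportionally on $z$. Some nonzero symmetry of
$y_1$ then fixes both $z$ and $y_2$, which is impossible.

Several of the ingredients have a history. The use of Puiseux series for this
equation is due to Nishioka~\cite{NiI,NiII}. We know those two papers through
the accounts in~\cite{CFN,CDFN,FJMN} and claim no priority over them for the
local calculations. Lemma~\ref{ordertwo} is the argument
of~\cite[Section 3]{CDFN}, reproduced for completeness. Summing the residues of
a solution of a Riccati equation is classical (compare~\cite{Kovacic}), and a
residue is used in~\cite{FJMN} to exclude subvarieties of order one in
Poizat's equations. The infinitesimal symmetries of the equation appear
in~\cite{CFN}, and our use of them is a rudimentary form of the Goursat-type
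arguments for products in~\cite{BCFN}. The failure of
$\aleph_0$-categoricity is proved as in~\cite{FS}.

Section~\ref{basic} introduces the equation and lists the textbook facts that
we assume. Section~\ref{residues} contains the count of residues, from which we
deduce strong minimality in Section~\ref{minimality}. In
Section~\ref{triviality} we prove triviality and assemble the main theorem.

\section{Basic theory of the equation}\label{basic}

We work in a sufficiently saturated model $(\UU,\partial)$ of $\DCF$ and write
$y'$ for $\partial y$. Parameter sets and differential subfields of $\UU$ are
small. We write $K\langle y\rangle$ for the differential field generated by $y$
over $K$, and $F^\alg$ for the algebraic closure in $\UU$ of a subfield $F$.
The theory $\DCF$ eliminates quantifiers, and
$\acl(A)=\QQ\langle A\rangle^\alg$; see~\cite{MMP}.

We use two facts about fields of characteristic zero. First, a derivation may
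be prescribed freely on a transcendence basis, and it extends uniquely to an
algebraic extension. In particular, two derivations from a field $F$ to a
larger field are equal if they agree on a subfield over which $F$ is algebraic.
Second, the Puiseux series over an algebraically closed field form an
algebraically closed field~\cite[Corollary 13.15]{Eisenbud}.

The equation of the $j$-function (see~\cite[page 20]{Masser}) is
\[
\left(\frac{y''}{y'}\right)'-\frac12\left(\frac{y''}{y'}\right)^2
+R(y)(y')^2=0,
\qquad
R(y)=\frac{y^2-1968y+2\,654\,208}{2y^2(y-1728)^2}.
\]
Let $X\subseteq\UU$ be its set of solutions, where $y'\ne0$ is understood. It
will be convenient to write the equation in two other ways:
\begin{equation}\label{solved}
y'''=\frac32\,\frac{(y'')^2}{y'}-R(y)(y')^3
\end{equation}
and
\begin{equation}\label{uform}
\frac{u'}{y'}+\frac12u^2+R(y)=0,
\qquad\text{where } u=\frac{y''}{(y')^2}.
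\end{equation}
By~\eqref{solved}, $K\langle y\rangle=K(y,y',y'')$ for every differential
subfield $K$ and every $y\in X$.

The equation is invariant under rescaling of the independent variable, so each
function $j(Nt)$, for $N\ge1$ an integer, satisfies it. These functions are
distinct, since the Fourier expansion of $j(Nt)$ begins with $e^{-2\pi iNt}$.
Each is algebraic over $\QQ(j(t))$, by the classical modular
equation~\cite[Chapter 5, \S2]{Lang}. Embedding the differential field that
they generate into $\UU$, we obtain
\begin{equation}\label{hecke}
\text{distinct elements } z_1,z_2,z_3,\ldots\in X,
\text{ all algebraic over }\QQ(z_1).
\end{equation}
We need nothing else about the analytic function $j$.

\section{Puiseux series and a count of residues}\label{residues}

In this section $K$ is an algebraically closed subfield of $\UU$, the element
$y$ is transcendental over $K$, and $M=K(y)^\alg$. Let $\partial_y$ be the
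$K$-derivation of $M$ with $\partial_yy=1$.

For $a\in K$, put $x=y-a$ and let $P_a$ be the field of Puiseux series over $K$
in increasing powers of $x$. For $a=\infty$, put $x=y$ and let $P_\infty$ be
the field of Puiseux series over $K$ in decreasing powers of $x$. A
\emph{branch at $a$} is an embedding of $M$ into $P_a$ over $K(y)$. Given a
branch, we identify the elements of $M$ with their images, and $\partial_y$
becomes termwise differentiation in $x$. The notation
\[
v=cx^s+\cdots
\]
means that all the omitted exponents are greater than $s$ if $a\in K$, and less
than $s$ if $a=\infty$. We allow $c=0$ unless we say otherwise.

From the formula for $R$ we find, at every $a\in K\cup\{\infty\}$,
\begin{equation}\label{alpha}
R(y)=\frac{1-\alpha_a^2}{2}\,x^{-2}+\cdots,
\end{equation}
where $\alpha_0=\frac13$, $\alpha_{1728}=\frac12$, $\alpha_\infty=0$, and
$\alpha_a=1$ for all other $a$.

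\begin{lem}\label{count}
Let $v\in M$. Suppose that on every branch $v=rx^{-1}+\cdots$ for some rational
number $r$ depending on the branch. Then there is a branch, at some point $a$,
for which either $a\in K$ and $r<1-\alpha_a$, or $a=\infty$ and $r>1$.
\end{lem}

\begin{proof}
Suppose not, and let $T\in K(y)$ be the average of the conjugates of $v$ over
$K(y)$. The minimal polynomial of $v$ splits in $P_a$, and each of its roots is
the image of $v$ on some branch at $a$. Hence $T=r_ax^{-1}+\cdots$ at every
$a$, with $r_a\in\QQ$, where $r_a\ge1-\alpha_a\ge0$ for $a\in K$ and
$r_\infty\le1$. Thus $T$ has only simple poles and vanishes at infinity, so
$T=\sum_{a\in K}r_a/(y-a)$. This gives the contradiction
\[
1\ge r_\infty=\sum_{a\in K}r_a\ge r_0+r_{1728}\ge\frac23+\frac12.
\qedhere
\]
\end{proof}

\begin{corr}\label{riccati}
No $v\in M$ satisfies $\partial_yv+\frac12v^2+R(y)=0$.
\end{corr}

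\begin{proof}
Suppose that $v$ does. Fix a branch at $a$, and let $cx^s$ be the leading term
of $v$, with $c\ne0$. If $a\in K$ and $s<-1$, or if $a=\infty$ and $s>-1$, then
the term $\frac12c^2x^{2s}$ of $\frac12v^2$ cannot be cancelled by
$\partial_yv$ or $R(y)$. So $v=rx^{-1}+\cdots$ for some $r\in K$. The
coefficient of $x^{-2}$ in the equation is
\begin{equation}\label{indicial}
-r+\frac{r^2}{2}+\frac{1-\alpha_a^2}{2}=\frac{(r-1)^2-\alpha_a^2}{2}.
\end{equation}
Hence $r=1\pm\alpha_a$ on every branch, contrary to Lemma~\ref{count}.
\end{proof}

\section{Minimality}\label{minimality}

In the next two lemmas, $K$ is an algebraically closed differential subfield of
$\UU$ and $y\in X\smallsetminus K$. We keep the notation of
Section~\ref{residues}, and $u=y''/(y')^2$ as in~\eqref{uform}.

\begin{lem}\label{orderone}
The element $y'$ is transcendental over $K(y)$.
\end{lem}

\begin{proof}
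Suppose that $y'\in M$, so that $M$ is a differential field. On each branch
write $y'=bx^r+\cdots$ with $b\ne0$ and $r\in\QQ$. Then
$\partial_y(y')/y'=rx^{-1}+\cdots$. By Lemma~\ref{count} we may fix a branch
for which either $a\in K$ and $r<1-\alpha_a$, or $a=\infty$ and $r>1$.

On this branch $x'/y'=1+\cdots$. Indeed, if $a$ is $0$, $1728$ or $\infty$,
then $x'=y'$. Otherwise $r<0$, and $x'=y'-a'$ with $a'\in K$.

Let $\partial_0$ be the derivation of $P_a$ which applies $\partial$ to the
coefficients of a series. For $v\in M$ we have
\[
v'=\partial_0v+x'\,\partial_yv,
\]
since both sides are derivations $M\to P_a$ and they agree on $K$ and on $x$.
Now let $v=cx^s+\cdots$. If $a\in K$, the exponents in $(\partial_0v)/y'$ are
at least $s-r>s-1$. If $a=\infty$, they are at most $s-r<s-1$. In either case
\[
v'/y'=scx^{s-1}+\cdots.
\]
Taking $v=y'$ gives $u=rx^{-1}+\cdots$, and then taking $v=u$ gives
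$u'/y'=-rx^{-2}+\cdots$. So the coefficient of $x^{-2}$ in~\eqref{uform} is
again~\eqref{indicial}. It is not zero, because $|r-1|>\alpha_a$. This is a
contradiction.
\end{proof}

\begin{lem}\label{ordertwo}
The element $y''$ is transcendental over $K(y,y')$.
\end{lem}

\begin{proof}
Put $w=y'$, which is transcendental over $M$ by Lemma~\ref{orderone}. Suppose
that $y''\in M(w)^\alg$, so that $M(w)^\alg$ is a differential field containing
$u$. Embed it over $M(w)$ into the field of Puiseux series over $M$ in
decreasing powers of $w$. Let $\partial_0$ now be the derivation of $M$ which
agrees with $\partial$ on $K$ and kills $y$. Let $\partial_0$ and $\partial_y$
act on the coefficients of a series, and let $\partial_w$ be termwise
differentiation in $w$. On $M(w)^\alg$ we have
\[
\partial=\partial_0+w\,\partial_y+uw^2\,\partial_w,
\]
since the two sides agree on $K$, on $y$ and on $w$. Thus~\eqref{uform} reads
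\[
w^{-1}\partial_0u+\partial_yu+uw\,\partial_wu+\tfrac12u^2+R(y)=0.
\]
If $u$ had a leading term $cw^s$ with $c\ne0$ and $s>0$, the coefficient of
$w^{2s}$ on the left would be $(s+\frac12)c^2\ne0$. So $u$ is the sum of some
$v\in M$ and terms with negative exponent. The coefficient of $w^0$ on the left
is then $\partial_yv+\frac12v^2+R(y)$, which is not zero by
Corollary~\ref{riccati}.
\end{proof}

\begin{thm}\label{zerothree}
For every differential subfield $K$ of $\UU$ and every $y\in X$, the
transcendence degree of $K\langle y\rangle$ over $K$ is $0$ or $3$. The set $X$
is strongly minimal.
\end{thm}

\begin{proof}
If $y\notin K^\alg$, then the two lemmas, applied to $K^\alg$, show that
$y,y',y''$ are algebraically independent over $K$. This proves the first
assertion. Moreover, for such a $y$ the derivation of
$K\langle y\rangle=K(y,y',y'')$ is determined by~\eqref{solved}. By quantifier
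elimination, all elements of $X\smallsetminus K^\alg$ therefore have the same
type over $K$. Every infinite $K$-definable subset of $X$ contains such an
element, by saturation, so $X$ cannot be split into two infinite $K$-definable
sets. Since $K$ is arbitrary and $X$ is infinite by~\eqref{hecke}, $X$ is
strongly minimal.
\end{proof}

\section{Symmetries and triviality}\label{triviality}

We begin with an infinitesimal form of the chain rule for the Schwarzian
derivative. Brackets denote commutators of derivations.

\begin{lem}\label{linear}
Let $L$ be a differential subfield of $\UU$, let $y\in X\cap L$, and let $D$ be
a derivation of $L$. Write $Dy=fy'$. If $[D,\partial]$ kills $y$ and $y'$, then
\[
[D,\partial](y'')=-f'''y'.
\]
\end{lem}

\begin{proof}
By hypothesis $D(y')=(fy')'$ and $D(y'')=(fy')''$. So the derivation
$D-f\partial$ sends $y$, $y'$ and $y''$ to $0$, $f'y'$ and $f''y'+2f'y''$,
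respectively. Applying it to~\eqref{solved} gives
\[
(D-f\partial)(y''')
=3f''y''+f'\left(\frac92\,\frac{(y'')^2}{y'}-3R(y)(y')^3\right)
=3f''y''+3f'y'''.
\]
Hence $D(y''')=(fy')'''-f'''y'$, whereas $(D(y''))'=(fy')'''$.
\end{proof}

\begin{prop}\label{notriangle}
Let $K$ be a differential subfield of $\UU$ and let $y_1,y_2,z\in X$. Suppose
that any two of these three elements generate a differential field of
transcendence degree $6$ over $K$. Then
$z\notin K\langle y_1,y_2\rangle^\alg$.
\end{prop}

\begin{proof}
We first observe that if $b\in\UU$ and $b'\in K$, then the hypothesis remains
true over the differential field $K(b)$. Indeed, each of the three
transcendence degrees drops by at most one, and by Theorem~\ref{zerothree} it
remains a multiple of three. So we may assume that $K$ contains an element $t$
with $t'=1$, and also that $K$ is algebraically closed.

Let $L=K\langle y_1,y_2\rangle^\alg$, and suppose that $z\in L$. Then $L$ is
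algebraic over both $K\langle y_1,z\rangle$ and $K\langle y_2,z\rangle$. If
$b\in L$ and $b'\in K$, then by our observation $L$ has transcendence degree
$6$ over $K(b)$ as well as over $K$, so $b\in K$. Using this three times, we
see that
\begin{equation}\label{inK}
g\in L\ \text{ and }\ g'''=0\quad\Longrightarrow\quad g\in K.
\end{equation}
In particular, the field $C$ of constants of $L$ is contained in $K$.

For $f\in C+Ct$, define $K$-derivations $\xi_f$ and $\eta$ of $L$ by
prescribing their values on a transcendence basis:
\[
\xi_f\bigl(y_1^{(k)}\bigr)=(fy_1')^{(k)},\quad
\xi_f\bigl(y_2^{(k)}\bigr)=0,\qquad
\eta\bigl(y_1^{(k)}\bigr)=0,\quad
\eta\bigl(y_2^{(k)}\bigr)=y_2^{(k+1)}
\]
for $k=0,1,2$. The derivations $[\xi_f,\partial]$ and $[\eta,\partial]$ vanish
on $K$ and on $y_1,y_1',y_2,y_2'$ by construction, and on $y_1'',y_2''$ by
Lemma~\ref{linear}. So $\xi_f$ and $\eta$ commute with $\partial$. They also
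commute with each other: $\xi_f$ maps $K\langle y_1\rangle$ into itself and
kills $K\langle y_2\rangle$, while $\eta$ does the reverse, so $[\xi_f,\eta]$
kills both of these fields.

Next, $\eta z\ne0$. Otherwise $\eta$ would vanish on $K\langle y_1,z\rangle$,
and hence on $L$, whereas $\eta y_2=y_2'\ne0$. In the same way, using
$K\langle y_2,z\rangle$ and $\xi_fy_1=fy_1'$, we get $\xi_fz\ne0$ whenever
$f\ne0$.

Write $\xi_fz=gz'$ and $\eta z=hz'$. Lemma~\ref{linear}, applied to $z$, gives
$g'''=h'''=0$. So $g,h\in K$ by~\eqref{inK}, and therefore
\[
0=\xi_f(\eta z)-\eta(\xi_fz)=h\,(gz')'-g\,(hz')'=(hg'-gh')\,z'.
\]
Thus $g/h\in C$. We have shown that $f\mapsto\xi_fz/\eta z$ is an injective
$C$-linear map from the two-dimensional space $C+Ct$ to $C$, which is absurd.
\end{proof}

Recall that $X$ has \emph{trivial forking geometry} if, for every set $A$ and
all $y_1,\ldots,y_n,z\in X$ with $z\in\acl(A,y_1,\ldots,y_n)$ and $n\ge1$,
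there is an $i$ with $z\in\acl(A,y_i)$. We can now prove the theorem of Freitag
and Scanlon.

\begin{thm}\label{main}
The solution set $X$ of the differential equation of the $j$-function is
strongly minimal and has trivial forking geometry. There is no set of
parameters over which the structure induced on $X$ is $\aleph_0$-categorical.
\end{thm}

\begin{proof}
Strong minimality is part of Theorem~\ref{zerothree}.

Suppose that triviality fails. Discarding superfluous elements, we find a set
$A$ and $y_1,\ldots,y_n,z\in X$, with $n\ge2$, such that
$z\in\acl(A,y_1,\ldots,y_n)$ and no $y_i$ can be omitted. Let
$K=\QQ\langle A,y_3,\ldots,y_n\rangle$. As no $y_i$ can be omitted, neither
$y_2$ nor $z$ is algebraic over $K\langle y_1\rangle$, and neither $y_1$ nor
$z$ is algebraic over $K\langle y_2\rangle$. By Theorem~\ref{zerothree}, any
two of $y_1,y_2,z$ generate a differential field of transcendence degree $6$
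over $K$. But $z\in K\langle y_1,y_2\rangle^\alg$, contrary to
Proposition~\ref{notriangle}.

Finally, consider the elements $z_N$ of~\eqref{hecke}. They are distinct, and
the type of each over $z_1$ has only finitely many realizations. So the pairs
$(z_1,z_N)\in X^2$ realize infinitely many types over the empty set, and hence
over any set $A$. By the Ryll-Nardzewski theorem, the structure induced on $X$
over $A$ is not $\aleph_0$-categorical.
\end{proof}

\begin{rem}
The proofs of strong minimality and triviality apply to any rational function
$R$ with constant coefficients which satisfies~\eqref{alpha} with rational
numbers $\alpha_a\in[0,1]$ such that $\sum_a(1-\alpha_a)>2$, the sum including
$a=\infty$. One works over the coefficients of $R$, replaces the inequality
$r>1$ in Lemmas~\ref{count} and~\ref{orderone} by $r>1+\alpha_\infty$, and lets
the poles of $R$ play the role of $0$ and $1728$. For the Hauptmodul of a genus
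zero Fuchsian group of the first kind, the inequality on the $\alpha_a$ says
that the quotient has positive hyperbolic area. So the argument also recovers
the strong minimality and triviality of these equations, proved in~\cite{CFN}.
\end{rem}

\begin{rem}
Freitag and Scanlon also deduce from Pila's theorem that every dependence
between two generic solutions is given by a modular polynomial. That refinement
is not part of Theorem~\ref{main}, and we have neither used nor reproved it.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Aslanyan}
V.~Aslanyan.
\newblock Ax-Schanuel and strong minimality for the $j$-function.
\newblock {\em Ann. Pure Appl. Logic}, 172, 2021. \url{arXiv:1805.03985}.

\bibitem{BCFN}
D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo.
\newblock A differential approach to Ax-Schanuel, I.
\newblock \url{arXiv:2102.03384}.

\bibitem{CDFN}
G.~Casale, M.~DeVilbiss, J.~Freitag, and J.~Nagloo.
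\newblock Strong minimality of triangle functions.
\newblock \url{arXiv:2205.08684}.

\bibitem{CFN}
G.~Casale, J.~Freitag, and J.~Nagloo.
\newblock Ax-Lindemann-Weierstrass with derivatives and the genus 0 Fuchsian
groups.
\newblock {\em Ann. of Math. (2)}, 192(3):721--765, 2020.

\bibitem{Eisenbud}
D.~Eisenbud.
\newblock {\em Commutative Algebra with a View Toward Algebraic Geometry}.
\newblock Springer, 1995.

\bibitem{FJMN}
J.~Freitag, R.~Jaoui, D.~Marker, and J.~Nagloo.
\newblock On the equations of Poizat and Li\'enard.
\newblock \url{arXiv:2201.03838}.

\bibitem{FS}
J.~Freitag and T.~Scanlon.
\newblock Strong minimality and the $j$-function.
\newblock {\em J. Eur. Math. Soc.}, 20(1):119--136, 2018.
\url{arXiv:1402.4588}.

\bibitem{HrSo}
E.~Hrushovski and \v{Z}.~Sokolovi\'c.
\newblock Strongly minimal sets in differentially closed fields.
\newblock Unpublished manuscript, 1993.

\bibitem{Kimura}
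T.~Kimura.
\newblock On Riemann's equations which are solvable by quadratures.
\newblock {\em Funkcial. Ekvac.}, 12:269--281, 1969.

\bibitem{Kovacic}
J.~Kovacic.
\newblock An algorithm for solving second order linear homogeneous differential
equations.
\newblock {\em J. Symbolic Comput.}, 2(1):3--43, 1986.

\bibitem{Lang}
S.~Lang.
\newblock {\em Elliptic Functions}.
\newblock Springer, second edition, 1987.

\bibitem{Lascar}
D.~Lascar.
\newblock Ranks and definability in superstable theories.
\newblock {\em Israel J. Math.}, 23(1):53--87, 1976.

\bibitem{MMP}
D.~Marker, M.~Messmer, and A.~Pillay.
\newblock {\em Model Theory of Fields}.
\newblock Lecture Notes in Logic 5. A K Peters, second edition, 2006.

\bibitem{Masser}
D.~Masser.
\newblock Heights, transcendence, and linear independence on commutative group
varieties.
\newblock In {\em Diophantine Approximation (Cetraro, 2000)}, Lecture Notes in
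Math. 1819, pages 1--51. Springer, 2003.

\bibitem{MP}
R.~Moosa and A.~Pillay.
\newblock Some model theory of fibrations and algebraic reductions.
\newblock {\em Selecta Math. (N.S.)}, 20(4):1067--1082, 2014.

\bibitem{NiMahler}
K.~Nishioka.
\newblock A conjecture of Mahler on automorphic functions.
\newblock {\em Arch. Math.}, 53(1):46--51, 1989.

\bibitem{NiI}
K.~Nishioka.
\newblock Painlev\'e's theorem on automorphic functions.
\newblock {\em Manuscripta Math.}, 66:341--349, 1990.

\bibitem{NiII}
K.~Nishioka.
\newblock Painlev\'e's theorem on automorphic functions II.
\newblock {\em Funkcial. Ekvac.}, 35:597--602, 1992.

\bibitem{Pila}
J.~Pila.
\newblock Modular Ax-Lindemann-Weierstrass with derivatives.
\newblock {\em Notre Dame J. Form. Log.}, 54:553--565, 2013.

\end{thebibliography}

\end{document}
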